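\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theorembodyfont{\normalfont}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cU}{{\cal U}}
\newcommand{\eh}{{\textstyle\frac12}}
\newcommand{\vep}{\varepsilon}
\newcommand{\pa}{\partial}

\begin{document}
\title{On the Integrability of Lorentzian Geodesic Flows on Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is not known which closed manifolds carry a Riemannian metric with smoothly
integrable geodesic flow.

We answer the corresponding question in Lorentzian signature: Every closed manifold
that admits a Lorentzian metric admits a nonempty $C^2$--open set of them with Liouville
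integrable geodesic flow. For the real-analytic metrics in this set the integrals belong
to all Gevrey classes $s>1$, and in general $s=1$ cannot be reached.
\end{abstract}

\section{Introduction}

Kozlov \cite{Ko} discovered that the topology of configuration space can forbid the
integrability of a geodesic flow. This led to the problem of deciding which closed
manifolds admit an integrable geodesic flow, see \cite{BJ2}, Sect.~1.3. One expects such
manifolds to be special, and one expects integrability to be destroyed by generic
perturbations, as it is for Hamiltonians on closed symplectic manifolds \cite{MM}.
For Lorentzian metrics both expectations turn out to be wrong.

Throughout, $M$ is a closed connected manifold of dimension $n\geq2$, equipped with a
real-analytic structure. It admits a Lorentzian metric $g$ if and only if its Euler
characteristic $\chi(M)$ vanishes. The (possibly incomplete) geodesic flow of $g$ is
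generated by
\[H:T^*M\to\bR,\qquad H(x,p)=\eh\sum_{i,j}g^{ij}(x)p_ip_j .\]
We write $\Sigma_E:=\{(x,p)\mid p\neq0,\ H(x,p)=E\}$. Up to scaling there are three such
energy surfaces, $E=-\eh,0,\eh$, belonging to the timelike, null and spacelike geodesics.
As in \cite{BMMT}, the flow is called {\em Liouville integrable} if there are smooth
functions $F_1,\ldots,F_{n-1}$ on $T^*M$ such that $H,F_1,\ldots,F_{n-1}$ are in
involution and have linearly independent differentials almost everywhere.

Earlier work gives the following picture:
\begin{itemize}
\item
For Riemannian metrics, integrability by real-analytic functions excludes surfaces of
genus $\geq2$ \cite{Ko} and forces $\pi_1(M)$ to be almost commutative \cite{Ta}.
By the recent preprints \cite{CJ,LLZ} it also forces the topological entropy to vanish.
\item
Smooth integrals are less restrictive, as the examples of Butler \cite{Bu} and of
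Bolsinov and Taimanov \cite{BT} on nil- and solvmanifolds show. These examples rest on
local symmetries of the metric.
\item
In every signature a geodesic flow is {\em locally} integrable by smooth functions, so
that smooth integrability is a global problem. By contrast, a generic metric has no
additional integral polynomial in the momenta, even locally. See Kruglikov and Matveev
\cite{KM}.
\item
Matveev \cite{Mv} described the Lorentzian metrics on closed surfaces with an integral
linear or quadratic in the momenta. We know of no general existence result in higher
dimensions.
\end{itemize}

Our results are as follows.

{\sl
\begin{itemize}
\item
If $\chi(M)=0$, then there is a nonempty $C^2$--open set of Lorentzian metrics on $M$
whose geodesic flows are Liouville integrable, and even maximally superintegrable. For
the real-analytic metrics in this set the integrals are of Gevrey class $s$ for all
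$s>1$ (see {\bf Thm.~\ref{thm:gevrey}}).
\item
This set contains a real-analytic metric which has no real-analytic integral
independent of $H$ (see {\bf Thm.~\ref{thm:analytic}}).
\end{itemize}}

So the only obstruction to an integrable Lorentzian geodesic flow is the obstruction to
a Lorentzian metric. In particular all closed manifolds of odd dimension occur, among
them the hyperbolic three-manifolds.

The mechanism is scattering in momentum space. We choose metrics whose light cones are
narrow and centred on a structurally stable vector field, and show that along almost
every geodesic the momentum goes to infinity in both time directions. These geodesics
are incomplete, as on the Clifton--Pohl torus (compare \cite{CR}), and they do not lie
on invariant tori. We make no claim about geodesically complete metrics or about the
Riemannian problem.

To pass from scattering orbits to global integrals we use flat cutoff functions, as in
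\cite{Bu,BT}. Knauf and Taimanov \cite{KT} obtained Gevrey integrals of the $n$--centre
problem by cutting off scattering invariants with a double exponential, and we use a
cutoff of the same form. Commutativity is achieved by packing the orbit space with
disjoint balls, a device found in \cite{BJ1}. The new part of the argument is the
construction of the metrics in Sect.~\ref{sec:scatt}.

\section{Known Results on Hyperbolic Flows}\label{sec:known}

A {\em basic set} of a flow is a compact, hyperbolic, locally maximal and transitive
invariant set without rest points in which closed orbits are dense. We call a nowhere
vanishing $C^\infty$ vector field $X$ on $M$, with flow $\varphi^t$, a {\em Smale field}
if it satisfies Axiom A and the strong transversality condition, and if its nonwandering
set $\Omega$ is one-dimensional. We need the following facts.

\begin{enumerate}
\item[(A)]
Every nowhere vanishing vector field on $M$ is a $C^0$--limit of Smale fields
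\cite{Ol,Ze}. (For $n\geq4$ Asimov \cite{As} even provides a nonsingular Morse--Smale
field in every homotopy class, which would serve equally well.)
\item[(B)]
For a Smale field, $\Omega$ is a finite disjoint union of basic sets and equals the
chain recurrent set. For every $x\in M$
\begin{equation}\label{transv}
T_xM=\bR X(x)+E^s_x+E^u_x,
\end{equation}
where $D\varphi^tv\to0$ as $t\to+\infty$ for $v\in E^s_x$, and as $t\to-\infty$ for
$v\in E^u_x$. The basins of the attracting basic sets form an open dense set, and so do
those of the repelling ones. See \cite{FH}. Since $\dim\Omega=1$, attracting and repelling
basic sets are closed orbits. This last property is used only in Sect.~\ref{sec:ana}.
\item[(C)]
A finite disjoint union of basic sets has a neighbourhood $U$ such that, for every
$C^1$--close vector field, the orbits contained in $U$ again form a finite union of basic
sets \cite{FH}.
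\item[(D)]
A closed normally hyperbolic invariant submanifold $Y$ has a neighbourhood $U$ such that,
for every $C^1$--close vector field, the orbits contained in $U$ form a
$C^1$--submanifold diffeomorphic to $Y$ \cite{Fe,HPS}.
\item[(E)]
A basic set of a $C^2$ flow which has positive Lebesgue measure is an attractor
(\cite{BR}, Thm.~5.6).
\end{enumerate}

\section{Scattering Properties}\label{sec:scatt}

\begin{definition}\label{def:scatt}
A smooth Lorentzian metric on $M$ is called {\em scattering} if there is an open set
$S\subset T^*M\setminus0$, invariant under the geodesic flow, such that
\begin{enumerate}
\item[(a)] $\Sigma_E\setminus S$ has Liouville measure zero for every $E\in\bR$,
\item[(b)] some smooth hypersurface $\cT\subset S$ meets every orbit in $S$ exactly once,
and transversally,
\item[(c)] the union of the orbits through any compact subset of $S$ is closed in $T^*M$.
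\end{enumerate}
By $\cU$ we denote the interior of the set of scattering metrics, taken in the space of
smooth Lorentzian metrics with the $C^2$ topology.
\end{definition}

We fix a Smale field $X$ and a one-form $\alpha$ with $\alpha(X)=1$. The function
\[k:T^*M\to\bR,\qquad k(x,p):=\langle p,X(x)\rangle\]
generates the cotangent lift $\psi^t$ of $\varphi^t$. This flow is linear on the fibres
and preserves the vector bundle $N:=k^{-1}(0)$ of rank $n-1$. We denote its generator
on $N$ by $Z$, and write $f':=Zf$ for functions $f$ on $N$.

The first step adapts arguments of Ma\~n\'e \cite{Ma} and Lewowicz \cite{Le}.

\begin{proposition}\label{prop:W}
There is a smooth fibrewise quadratic form $W$ on $N$ such that both $W$ and $W''$ are
positive definite.
\end{proposition}
{\bf Proof.}
Choose any Riemannian norm. Let $\eta\in N_x$ have a bounded orbit. From
$\langle\eta,v\rangle=\langle\psi^t\eta,D\varphi^tv\rangle$ we see that $\eta$
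annihilates $E^s_x$ and $E^u_x$. It also annihilates $X$, so $\eta=0$ by (\ref{transv}).

By compactness of the unit sphere bundle there is therefore a $T_0>0$ such that every
$\eta\in N$ satisfies $|\psi^t\eta|\geq2|\eta|$ for some $|t|\leq T_0$. Set
$C:=\max_{|t|\leq T_0}\|\psi^t\|$, choose an integer $j$ with $2^j\geq2C$, and put
$T:=jT_0$.

For $\eta\neq0$ the maximum of $|\psi^t\eta|$ over $[-T,T]$ is at least $2^j|\eta|$. It is
attained within distance $T_0$ of an endpoint, since otherwise it could be doubled inside
the interval. So one of the numbers $|\psi^{\pm T}\eta|$ is at least $2|\eta|$. The form
\[W(\eta):=\int_{-T}^T(T-|t|)\,|\psi^t\eta|^2\,dt\]
then satisfies
$W''(\eta)=|\psi^T\eta|^2+|\psi^{-T}\eta|^2-2|\eta|^2\geq2|\eta|^2$.
\hfill$\Box$\\[2mm]
Every covector splits uniquely as $p=k\alpha+\eta$ with $\eta\in N$. In this way functions
on $N$ become functions on $T^*M$. For $\vep>0$
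\begin{equation}\label{Heps}
H_\vep:=\eh\,(\vep^2W-k^2)
\end{equation}
is the Hamiltonian of a Lorentzian metric $g_\vep$ for which $X$ is timelike.

\begin{proposition}\label{prop:scatt}
For all sufficiently small $\vep>0$ the metric $g_\vep$ belongs to $\cU$.
\end{proposition}
{\bf Proof.}\\
{\bf 1)} {\em The limit system.}
We identify $N\times\bR$ with $T^*M$ by
\[A_\vep(x,\eta,\kappa):=(x,\eta-\vep\kappa\alpha),\]
so that $k=-\vep\kappa$ and $H_\vep=\eh\vep^2(W-\kappa^2)$. For a metric with Hamiltonian
$H$ let $\Xi_H$ be the pull-back under $A_\vep$ of its Hamiltonian vector field
$\{\,\cdot\,,H\}$, divided by $\vep$. For functions $f$ on $N$ we get
\[\Xi_{H_\vep}f=\kappa\,\{f,k\}\circ A_\vep+\frac\vep2\,\{f,W\}\circ A_\vep,\qquad
\Xi_{H_\vep}\kappa=\eh\{W,k\}\circ A_\vep .\]
The right hand sides are smooth in $\vep$ up to $\vep=0$. Hence $\Xi_{H_\vep}$ converges,
with all derivatives and uniformly on compact sets, to
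\[\Xi_0:=\kappa Z+\eh W'\,\pa_\kappa .\]
Put
\[\rho:=\sqrt{W+\kappa^2},\qquad \bS:=\{\rho=1\}.\]
For each of the fields $\Xi=\Xi_H$ or $\Xi_0$, the field $\Xi/\rho$ on $\{\rho>0\}$ is
invariant under fibre dilations. So it is complete and projects to a flow on the closed
connected manifold $\bS$. We call its time variable $\tau$ and denote $d/d\tau$ by a dot.

We shall show that a metric is scattering whenever, on $\{\rho\leq2\}$, the field $\Xi_H$
is sufficiently $C^1$--close to $\Xi_0$ and $\vep^{-2}H$ is sufficiently close to
$\eh(W-\kappa^2)$. For small fixed $\vep$ this holds on a $C^2$--neighbourhood of
$g_\vep$, which proves the proposition.\\[2mm]
{\bf 2)} {\em A virial inequality.}
Consider the dilation invariant functions
\[\Gamma:=\frac{\kappa W'}{\rho^3},\qquad Q:=\frac{\eh(W')^2+\kappa^2W''}{\rho^4}.\]
From $\Xi_0(\rho^2)=2\kappa W'$ and $\Xi_0(\kappa W')=\eh(W')^2+\kappa^2W''$ we obtain for
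the limit system
\begin{equation}\label{virial}
\dot\rho/\rho=\Gamma,\qquad \dot\Gamma=Q-3\Gamma^2 .
\end{equation}
By Prop.~\ref{prop:W} there are $c_1,c_2>0$ with $W''\geq c_1W$ and $|W'|\leq c_2W$. At a
point of $\bS$ either $W\geq\eh$, and then $Q\geq\sqrt{c_1}\,|\kappa W'|$, or
$\kappa^2\geq\eh$, and then $Q\geq c_1|\kappa W'|/(\sqrt2\,c_2)$. Thus $Q\geq c|\Gamma|$
for some $c>0$. With $\delta:=c/6$ it follows that
\begin{equation}\label{block}
\dot\Gamma\geq\eh Q\geq\eh c|\Gamma|\qquad\mbox{on}\quad
B:=\{z\in\bS\mid|\Gamma(z)|\leq\delta\}.
\end{equation}
If an orbit of the limit flow is contained in $B$, then $\Gamma$ is nondecreasing along it
and vanishes on both of its limit sets. So $\Gamma$, and hence $Q$, vanish on the whole
orbit. The zero set of $Q$ in $\bS$ is the disjoint union of the invariant sets
\[Y:=\{\kappa=0,\ W'=0\}\qquad\mbox{and}\qquad M^\pm:=\{\eta=0,\ \kappa=\pm1\}\cong M .\]

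Now let $\Xi_H$ be close to $\Xi_0$. By (\ref{virial}) and (\ref{block}) its flow satisfies
\begin{equation}\label{pert}
|\dot\rho/\rho-\Gamma|\leq\eh\delta\quad\mbox{everywhere},\qquad
\dot\Gamma>0\quad\mbox{where }\Gamma=\pm\delta .
\end{equation}
The union $K$ of its orbits contained in $B$ is compact. By compactness of $B$ it lies in
any prescribed neighbourhood of $Y\cup M^+\cup M^-$, and accordingly splits into invariant
parts $K_Y$, $K_+$ and $K_-$. We have $H>0$ on $K_Y$ and $H<0$ on $K_\pm$.

For $E\neq0$ radial projection maps $\Sigma_E$ diffeomorphically onto the open part of
$\bS$ where $H$ has the sign of $E$. Liouville measure multiplied by $\rho$ is invariant
under $\Xi_H/\rho$. So the flow on $\bS\cap\{H\neq0\}$ preserves a smooth positive measure
$\nu$.\\[2mm]
{\bf 3)} {\em $K$ has measure zero.}
On $Y$ we have $W=1$ and $ZW'=W''>0$. So $Y$ is a closed submanifold of codimension two in
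$\bS$, with transversal coordinates $\kappa$ and $W'$. It consists of rest points of the
limit flow. To first order in these coordinates
\[\dot\kappa=\eh W',\qquad \frac{d}{d\tau}W'=W''\kappa ,\]
with the real nonzero eigenvalues $\pm\sqrt{W''/2}$. Hence $Y$ is normally hyperbolic, and
$K_Y$ has measure zero by (D).

On $M^\pm$ the limit flow is $\varphi^{\pm\tau}$. Let $\Omega^\pm\subset M^\pm$ be the
copy of $\Omega$. Near $M^\pm$ we use $(x,\eta)$ as coordinates on $\bS$. There
$\kappa=\pm1+O(|\eta|^2)$ and $\Gamma=O(|\eta|^2)$, so the linearization of the limit flow
along $M^\pm$ equals $D\varphi^{\pm\tau}\oplus\psi^{\pm\tau}$ on $TM\oplus N$. The bundle
$N$ is dual to $TM/\bR X$, and over $\Omega$ it inherits a hyperbolic splitting. Thus
$\Omega^\pm$ is a hyperbolic set in $\bS$. It is also locally maximal: an orbit staying
near it stays in $B$, hence lies in $M^\pm$, and $\Omega$ is locally maximal in $M$. So
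$\Omega^\pm$ is a finite union of basic sets. Let $U^\pm\subset\{H<0\}$ be a small
neighbourhood of it as in (C).

By Poincar\'e's theorem almost every point of $K_\pm$ is recurrent. Along orbits in
$K_\pm$ the quantities $|\eta|$ and $|\dot x\mp X(x)|$ are as small as we wish, provided
$\Xi_H$ is close enough to $\Xi_0$. The base point of a recurrent point then lies on a
closed pseudo-orbit of $X$ with small errors, and so lies near the chain recurrent set
$\Omega$. Therefore all recurrent orbits in $K_\pm$ are contained in $U^\pm$. By (C) they
lie in finitely many basic sets.

Suppose that one of these sets, $\Lambda$, has positive measure. By (E) it is an
attractor. Invariance of $\nu$ then implies that $\Lambda$ has full measure in a
neighbourhood of itself, so the closed set $\Lambda$ is open. This is impossible, because
$\bS$ is connected and $H$ changes sign on it. Hence $\nu(K)=0$.\\[2mm]
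{\bf 4)} {\em The scattering orbits.}
Let $S$ be the union of the orbits which meet both $\{\Gamma<-\delta\}$ and
$\{\Gamma>\delta\}$. This set is open and invariant. By (\ref{pert}) the hypersurface
$\cT:=S\cap\{\Gamma=\delta\}$ has property (b).

Also by (\ref{pert}), the region $\{\Gamma>\delta\}$ is forward invariant, with
$\dot\rho\geq\eh\delta\rho$, and $\{\Gamma<-\delta\}$ is backward invariant, with
$\dot\rho\leq-\eh\delta\rho$. A compact subset of $S$ is carried into these regions in
bounded time. So on it $\rho\to\infty$ uniformly as $|\tau|\to\infty$, which gives (c).

It remains to prove (a). The map $p\mapsto-p$ reverses time and the sign of $\Gamma$. So
it suffices to treat the orbits which never meet $\{\Gamma>\delta\}$. Such an orbit either
projects into $B$ from some time on, or lies in $\{\Gamma<-\delta\}$ for all times.

In the first case its projection approaches $K$, so its energy $E$ is not zero. Let $D$ be
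a compact neighbourhood of $K$ in $\bS\cap\{H\neq0\}$. The sets of points which are in $D$
for all $\tau\geq j$ increase with $j$, and each has measure at most $\nu(D)$. Their union
contains the projections of all orbits in question. As $D$ shrinks to $K$ we get
$\nu(D)\to0$. So these orbits have measure zero in every $\Sigma_E$.

In the second case $\rho\to0$ as $\tau\to\infty$, so $E=0$. These orbits form a measurable
cone $R\subset\Sigma_0$. Let $\nu_0$ be $\rho$ times the Liouville measure of $\Sigma_0$.
It is invariant under $\Xi_H/\rho$ and homogeneous of degree $n-1>0$. So the sets
$R_r:=R\cap\{\rho\leq r\}$ satisfy $\nu_0(R_r)=r^{n-1}\nu_0(R_1)<\infty$. The time-one map
sends $R_1$ into $R_r$ with $r=e^{-\delta/2}<1$. Hence $\nu_0(R_1)=0$ and $\nu_0(R)=0$.
\hfill$\Box$

\begin{remark}
The affine parameter is a constant multiple of $\int d\tau/\rho$. So all geodesics in $S$
are incomplete in both directions. The complement of $S$ may carry complicated dynamics:
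by step 3 the surface $\Sigma_{-1/2}$ contains the continuation of every basic set of $X$,
including any horseshoe.
\end{remark}

\section{Integrals of Gevrey Class}\label{sec:gevrey}

\begin{definition}
Let $s\geq1$. A smooth function $f$ on a real-analytic manifold is of {\em Gevrey class}
$s$ if on each compact subset of an analytic chart there is a $C>0$ such that
$|\pa^\beta f|\leq C^{|\beta|+1}(\beta!)^s$ for all multi-indices $\beta$. By $\cG$ we
denote the space of functions that are of Gevrey class $s$ for all $s>1$.
\end{definition}

The case $s=1$ is real-analyticity. The space $\cG$ is closed under products and under
substitution of analytic maps. It is a Fr\'echet space with the seminorms
\[\sup_\beta\ \sup_L\ |\pa^\beta f|\,(\beta!)^{-1-1/j}\qquad(j=1,2,\ldots),\]
where $L$ runs through a countable family of compact subsets of charts whose interiors
cover the manifold.

\begin{theorem}\label{thm:gevrey}
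Let $\chi(M)=0$. Then the $C^2$--open set $\cU$ is nonempty and meets every homotopy class
of time-orientable Lorentzian metrics. For every $g\in\cU$ the geodesic flow has integrals
$F_1,\ldots,F_{2n-2}\in C^\infty(T^*M)$ such that
\begin{enumerate}
\item $H,F_1,\ldots,F_{n-1}$ are in involution,
\item $dH,dF_1,\ldots,dF_{2n-2}$ are linearly independent at almost every point of $T^*M$,
and at almost every point of each of $\Sigma_{-1/2}$, $\Sigma_0$ and $\Sigma_{1/2}$.
\end{enumerate}
If $g$ is real-analytic, then the $F_j$ can be chosen in $\cG$.
\end{theorem}
{\bf Proof.}\\
{\bf 1)}
As $\chi(M)=0$, time-orientable Lorentzian metrics exist. By (A) each of them has a
timelike Smale field $X$. The Lorentzian metrics for which $X$ is timelike are homotopic to
each other, and by Prop.~\ref{prop:scatt} one of them lies in $\cU$.\\[2mm]
{\bf 2)}
Let $g\in\cU$ and $m:=n-1$. By (b) the space $\cO$ of orbits in $S$ is a manifold
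diffeomorphic to $\cT$, and the projection $\pi:S\to\cO$ is a submersion.

Near any point of $S$ there are canonical coordinates $(t,H;u_1,v_1;\ldots;u_m,v_m)$,
analytic if $g$ is. The flow is translation in $t$. After shrinking the domain, $\pi$ embeds
the slice $\{t=0\}$ onto an open set $V\subset\cO$, so $(H,u,v)$ is a chart on $V$. Pulled
back to $\pi^{-1}(V)$, these functions are locally the original coordinates composed with a
flow map. So they are integrals with canonical Poisson brackets, and they are analytic if
$g$ is.

Consider a closed ball $D$ in such a chart. After a translation of $u$ and $v$ it is given
by $w\geq0$, with
\[w:=r^2-(H-E)^2-\sum_{j=1}^mI_j,\qquad I_j:=u_j^2+v_j^2 .\]
With the function $\vartheta\in\cG$ of Prop.~\ref{prop:cutoff} below we set
\[f^D_j:=\vartheta(w)\,I_j,\qquad f^D_{m+j}:=\vartheta(w)\,u_j\qquad(j=1,\ldots,m)\]
on $\pi^{-1}(V)$. These functions vanish outside $\pi^{-1}(D)$, which is closed in $T^*M$
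by (c). Extended by zero, they are smooth integrals on $T^*M$, and they lie in $\cG$ if $g$
is analytic. The first $m$ of them are functions of $H,I_1,\ldots,I_m$ and are thus in
involution.

In the interior of $D$, at fixed $H$,
\[\det\Big(\frac{\pa f^D_j}{\pa I_l}\Big)_{j,l=1}^m=
\vartheta(w)^m\Big(1-\frac{\vartheta'(w)}{\vartheta(w)}\sum_{j=1}^mI_j\Big).\]
On each slice $\{H={\rm const}\}$ of the open ball the last factor is analytic and equals
one at $u=v=0$. So it is nonzero almost everywhere on the slice. Where it is nonzero,
$dH,df^D_1,\ldots,df^D_{2m}$ span the same space as $dH$, the $dI_j$ and the $du_j$. They
are therefore independent if in addition all $v_j\neq0$.\\[2mm]
{\bf 3)}
In a chart $(H,u,v)$ let $\lambda$ be the sum of Lebesgue measure and of the Lebesgue
measures of the three hyperplanes $H=0,\pm\eh$. Its null sets do not depend on the chart,
and Euclidean spheres are null sets.

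Cover $\cO$ by countably many open coordinate balls, each relatively compact in its chart,
and remove from each the closures of its predecessors. This leaves disjoint open sets which
exhaust $\cO$ up to a null set. To each of them apply the Vitali covering theorem for Radon
measures (\cite{Mt}, Thm.~2.8). We obtain pairwise disjoint closed coordinate balls
$D_1,D_2,\ldots$ whose interiors exhaust $\cO$ up to a $\lambda$--null set.

Choose $a_i>0$ so small that the first $i$ seminorms of all $a_if_j^{D_i}$ are at most
$2^{-i}$, in the Fr\'echet space $C^\infty(T^*M)$ or, for analytic $g$, in $\cG$. Then
\[F_j:=\sum_ia_if_j^{D_i}\qquad(j=1,\ldots,2m)\]
converge in that space. Terms with different $i$ have disjoint supports. So the $F_j$ are
integrals, and the first $m$ are in involution. Over the interior of $D_i$ we have
$F_j=a_if_j^{D_i}$. Assertion 2 now follows from step 2, from (a) and from Fubini's theorem.
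\hfill$\Box$

\begin{proposition}\label{prop:cutoff}
The function $\vartheta:\bR\to\bR$ with $\vartheta(w):=\exp(-e^{1/w})$ for $w>0$ and
$\vartheta(w):=0$ for $w\leq0$ belongs to $\cG$.
\end{proposition}
{\bf Proof.}
Let $0<w\leq1$ and $y:=e^{1/w}$. On the complex disc $|z-w|\leq w^2/4$ we have
$|1/z-1/w|\leq1/3$, and thus ${\rm Re}\,e^{1/z}\geq y/2$. Cauchy's estimate gives
\[|\vartheta^{(j)}(w)|\leq j!\,4^j(\ln y)^{2j}e^{-y/2}.\]
In particular all derivatives tend to zero as $w\searrow0$. For any $a>0$ we have
$(\ln y)^2\leq C_ay^a$ and $y^{aj}e^{-y/2}\leq(2aj/e)^{aj}\leq(2a)^{aj}(j!)^a$. So
$\vartheta$ is of Gevrey class $1+a$.
\hfill$\Box$

\section{Absence of Analytic Integrals}\label{sec:ana}

We begin with a local criterion. It is a variant of known criteria for transversal
homoclinic points, see Cresson \cite{Cr}.

We call nonzero complex numbers $\mu_1,\ldots,\mu_m$ {\em independent} if $\mu^a\neq1$ for
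all $a\in\bZ^m\setminus\{0\}$. Each such relation among the eigenvalues of a real matrix, or
the roots of a real monic polynomial, confines it to a proper algebraic subset. So the
matrices and polynomials with independent eigenvalues and roots are dense.

Let $P$ be a smooth local diffeomorphism of $(\bR^m,0)$ whose multipliers $\mu_i$ are
independent and of modulus less than one. Choose $r$ with $\max|\mu_i|^r<\min|\mu_i|$. As
there are no resonances, there are complex polynomials $\ell_i$ of degree less than $r$,
with independent linear parts, such that $\ell_i\circ P=\mu_i\ell_i+O(|z|^r)$. The classical
{\em linearizing coordinates} of Poincar\'e and Sternberg are
\begin{equation}\label{lin}
\zeta_i:=\lim_{j\to\infty}\mu_i^{-j}\,\ell_i\circ P^j,\qquad\zeta_i\circ P=\mu_i\zeta_i .
\end{equation}
They are $C^1$ near $0$, and analytic if $P$ is. Only finitely many non-resonance conditions
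enter (\ref{lin}), and the convergence is uniform. So the $\zeta_i$ exist for all
$C^r$--close maps and depend continuously on the map.

\begin{proposition}\label{prop:local}
Let $P$ be a real-analytic symplectic map near a hyperbolic fixed point, with local stable
manifold $L$ and independent stable multipliers $\mu_1,\ldots,\mu_m$. Let $q\in L$ be a
point whose linearizing coordinates $\zeta_i(q)$ are all nonzero, and let $L'$ be an
$m$--dimensional submanifold meeting $L$ transversally at $q$. Then every real-analytic
$P$--invariant function $F$ which vanishes on $L\cup L'$ vanishes near the fixed point.
\end{proposition}
{\bf Proof.}
Replacing $q$ and $L'$ by forward iterates, we may assume $q$ to be close to the fixed point.
Suppose $F\not\equiv0$. Let $d\geq1$ be the largest integer such that all derivatives of $F$
of order less than $d$ vanish on $L$. The $d$--th derivative of $F$ is then a nonzero
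$P$--invariant analytic section $\sigma$ of the $d$--th symmetric power of the conormal bundle
of $L$.

Since $L$ is Lagrangian, the symplectic form identifies its conormal bundle with $TL$. So
\[\sigma=\sum_{|\beta|=d}\ \sum_{\beta'}c_{\beta\beta'}\,\zeta^{\beta'}\,(\pa_\zeta)^\beta .\]
Invariance gives $\mu^{\beta'}=\mu^\beta$ whenever $c_{\beta\beta'}\neq0$. By independence
only the terms with $\beta'=\beta$ occur.

As $F$ vanishes on the transversal $L'$, we have $\sigma(q)=0$, that is,
$c_{\beta\beta}\,\zeta(q)^\beta=0$ for all $\beta$. Hence $\sigma=0$, a contradiction.
\hfill$\Box$

\begin{theorem}\label{thm:analytic}
Let $\chi(M)=0$. Then $\cU$ contains a real-analytic metric for which every real-analytic
integral on $\Sigma_{-1/2}$ is locally constant. For this metric every real-analytic integral
$F$ on $T^*M\setminus0$ satisfies $dF\wedge dH=0$.
\end{theorem}
{\bf Proof.}\\
{\bf 1)} {\em A heteroclinic geodesic.}
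Let $X$ be a Smale field. By (B) there is a point $x_0$ whose orbit runs from a repelling
closed orbit $\gamma_-$ to an attracting closed orbit $\gamma_+$.

On a neighbourhood $O$ of the closure of this orbit there is a closed one-form $\alpha$ with
$\alpha(X)>0$. Indeed, near $\gamma_\pm$ take the differentials of angular coordinates which
increase along $X$. In a thin flow box around the remaining compact arc, join them by the
differential of a function increasing along $X$. This is possible since constants may be added
to the angles. After shrinking $O$ we extend $\alpha$ to $M$ with $\alpha(X)>0$, and we replace
$X$ by the Smale field $X/\alpha(X)$. Now we fix $W$ and $\vep$ such that $g_\vep\in\cU$.

Let $A_0$ be the linearized Poincar\'e map of $X$ at $\gamma_+$. By changing $X$ in a small
flow box we get a smooth family $X_A$, indexed by the real $m\times m$ matrices $A$ near $A_0$,
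where $m=n-1$. It satisfies $X_{A_0}=X$ and $\alpha(X_A)=1$, and $\gamma_+$ is an orbit of
$X_A$ with linearized Poincar\'e map $A$. Keeping the function $W$ on $T^*M$ fixed, we set
\[H_A:=\eh\big(\vep^2W-\langle p,X_A\rangle^2\big).\]
These metrics lie in $\cU$.

The graph of $-\alpha$ over $O$ is Lagrangian and is contained in $\{H_A=-\eh\}$. So the
Hamiltonian vector field is tangent to it, and it projects to $X_A$. Thus $\gamma_\pm$ lift to
closed orbits $\hat\gamma_\pm$ of the geodesic flow. Their multipliers are those of
$\gamma_\pm$ together with the reciprocals, so they are hyperbolic. Along the lifted connecting
orbit, the graph is a piece both of the unstable manifold of $\hat\gamma_-$ and of the stable
manifold of $\hat\gamma_+$.

Choose $A_1$ near $A_0$ with independent eigenvalues. The zero sets of the linearizing
coordinates at $\gamma_+$ are nowhere dense near the fixed point. So, moving $x_0$ slightly, we
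may assume that its $X_{A_1}$--orbit, which still runs within $O$ from $\gamma_-$ to
$\gamma_+$, meets the Poincar\'e section at points with all $\zeta_i\neq0$.\\[2mm]
{\bf 2)} {\em Transversality.}
We split the two invariant manifolds by a local change of the metric, in the manner of Donnay
\cite{Do}. Let $b\geq0$ be a smooth function on $M$, supported near $x_0$ and vanishing on the
orbit of $x_0$, whose Hessian at $x_0$ is positive definite transversally to that orbit. For
small $\theta$ consider the metric with Hamiltonian
\begin{equation}\label{family}
H_A/(1+2\theta b).
\end{equation}
Its energy surface $\Sigma_{-1/2}$ equals $\{H_A+\theta b=-\eh\}$, so its orbits there are those
of $H_A+\theta b$. For $A=A_1$ the orbits $\hat\gamma_\pm$ and the connecting orbit are
unchanged, since $db$ vanishes on them.

Let $J_1,\ldots,J_m$ be solutions of the variational equation of $H_{A_1}$ along the connecting
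orbit which span the tangent space of the graph modulo the flow direction. Let $J_i^\theta$ be
the solutions for $H_{A_1}+\theta b$ which agree with $J_i$ before the support of $b$ is
reached. Beyond that support the $J_i^\theta$ span the tangent space of the unstable manifold
and the $J_i$ that of the stable manifold, both modulo the flow direction. There the symplectic
form $\omega$ satisfies, with one overall sign,
\[\omega(J_i^\theta,J_l)=\pm\theta\int{\rm Hess}\,b\,(\bar J_i,\bar J_l)\,dt+O(\theta^2),\]
where the bar denotes projection to $TM$. The $\bar J_i$ are linearly independent modulo
$X_{A_1}$, so the matrix of integrals is positive definite. Hence for small $\theta\neq0$ the
two manifolds intersect transversally in $\Sigma_{-1/2}$. We fix such a $\theta$, small enough
for the metrics (\ref{family}) to remain in $\cU$.\\[2mm]
{\bf 3)} {\em Analytic approximation.}
Membership in $\cU$, hyperbolicity of $\hat\gamma_\pm$, the transversal connecting orbit and the
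inequalities $\zeta_i\neq0$ on it all persist under $C^\infty$--small changes of the metric.
Independence of the multipliers has to be restored separately.

Take an analytic Riemannian metric on $M$, and project the metrics (\ref{family}) orthogonally
onto the sum of a large finite number of eigenspaces of its connection Laplacian on symmetric
two-tensors. The eigentensors are analytic by elliptic regularity. So we get a smooth family of
real-analytic Lorentzian metrics, indexed by $A$ in a small ball around $A_1$, which is
arbitrarily $C^\infty$--close to the family (\ref{family}).

Assign to $A$ the monic polynomial whose roots are the stable multipliers of $\hat\gamma_+$. For
the family (\ref{family}) this is the characteristic polynomial of $A$, and the assignment is a
submersion at $A_1$, because $A_1$ has simple eigenvalues. So it is a submersion for the analytic
family too, and its image has interior points. We can thus choose a member $g$ of the analytic
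family whose stable multipliers at $\hat\gamma_+$ are independent.\\[2mm]
{\bf 4)}
Let $F$ be an analytic integral of $g$ on $\Sigma_{-1/2}$, normalized to vanish on
$\hat\gamma_+$. By continuity it vanishes on the stable manifold of $\hat\gamma_+$. Because of
the connecting orbit it also vanishes on $\hat\gamma_-$ and on its unstable manifold.
Prop.~\ref{prop:local}, applied to the Poincar\'e map at $\hat\gamma_+$, shows that $F$ vanishes
near $\hat\gamma_+$, and so on a whole component of $\Sigma_{-1/2}$. There are two components,
and $p\mapsto-p$ exchanges them and maps orbits to orbits. This proves the first assertion.

By scaling the same holds on all $\Sigma_E$ with $E<0$. So an analytic integral on
$T^*M\setminus0$ satisfies $dF\wedge dH=0$ on the open set $\{H<0\}$, and therefore on the
connected manifold $T^*M\setminus0$.
\hfill$\Box$

\end{document}
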